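\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\kk{\mathbf{k}}
\def\seqb{\mathsf{b}}
\def\spn{\mathop{\mathsf{span}}}

\begin{document}
\title{Local approximation using Hermite functions\\ at the critical sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an interpolating Schauder basis of $C_0(\RR^q)$ that consists of finite linear combinations of Hermite functions and uses one sample per term. Its degrees exceed the least possible ones by an arbitrarily small proportion, and some excess is unavoidable. The coefficients attached to the nodes near a point characterize the Besov smoothness at that point for all $0<p\le\infty$ and orders $\gamma>q/p$, as well as Gevrey regularity and analyticity. Similar expansions are obtained from Fourier--Hermite coefficients and from scattered samples. Along the way, we find a necessary and sufficient condition on the nodes for the underlying operators to exist.
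\end{abstract}

\section{Introduction}

Approximation by Hermite functions is the model case of weighted polynomial approximation, and its global theory is classical \cite{mhasbk,ST}. A local theory was developed by Mhaskar \cite{M16}. He expanded a function on $\RR$ in a series of weighted polynomials, computed either from its Fourier--Hermite coefficients or from scattered samples. His main theorems \cite[Section~7]{M16} show that the size of the terms near a point characterizes the Besov smoothness at that point. An abstract version that includes $\RR^q$ is in \cite{M20}, and global characterizations by frames are in \cite{PX}.

Three features of this theory motivate the present work. First, it sees only finite smoothness. The functions
$$
f_1(x)=e^{-x^2}\cos x,\qquad f_2(x)=\exp(-x^2-x^{-2})
$$
belong to the same local Besov spaces, although only $f_1$ is analytic at $0$. A test for analyticity calls for kernels that are exponentially small away from the diagonal, whereas the bounds in \cite{IPX} are sub--exponential. Second, samples are used in \cite{M16} only to measure smoothness in the uniform norm. Third, the samples enter through quadrature formulas, which are shown to exist when the gaps between the nodes are below an unspecified small multiple of the natural scale. The resulting expansion is redundant.

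We remove these restrictions in every dimension $q$. Let $\Pi_n$ be the span of the Hermite functions of total degree $<n^2$.
\begin{enumerate}
\item Theorem~\ref{interptheo} determines, up to an arbitrarily small proportional change in the degrees, the nodes that admit bounded interpolation operators reproducing $\Pi_{an}$ with range in $\Pi_{bn}$. Such operators can always be chosen exponentially localized. For $q=1$, the condition is a local semicircle law (Corollary~\ref{nodecor}).
\item Theorem~\ref{localtheo} shows that our operators characterize local Besov spaces for $0<p\le\infty$, local Gevrey classes, and local analyticity. For $q=1$, they can be computed from the data used in either of the two local theorems of \cite{M16}, and the conclusions of those theorems hold for them as special cases.
\item Our main result, Theorem~\ref{basistheo}, replaces the wavelet--like expansion by a basis with an explicit sequence of nodes. The first $k$ samples recover a space $\Pi_n$ whose dimension is as close to $k$ in ratio as we please. No Schauder basis can have both of the inclusions \eqref{sandwich} with $\epsilon\to0$.
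\end{enumerate}
To our knowledge these results are new, even for $q=1$. The constants in the sampling results come from compactness arguments and are not explicit.

Several of our tools are borrowed. The localization of a reproducing kernel by a polynomial factor was used by Mhaskar and Prestin \cite{MP} to detect analyticity on an interval, and our factor is a fast decreasing polynomial of the kind studied in \cite{IT}. Weak limits of point sets go back to Beurling \cite{Beur}. They are used to compare polynomials on compact sets with band--limited functions in \cite{BO} and by Huang \cite{Huang}, who studies nearly critical $L^2$ sampling on convex bodies. On an interval, the nodes admitting convergent interpolation with a slightly increased degree were characterized by Erd\H{o}s, Kro\'o, and Szabados \cite{EKS}; see \cite{Ver} for a related process with Freud weights. Polynomial bases of optimal degree on the circle and the interval are due to Privalov \cite{Priv}; see also \cite{KPS,Skop}. Interpolating wavelets were used to describe Besov spaces by Donoho \cite{Don}.

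The main difficulty here is to find nested nodes that are nearly critical for both sampling and interpolation, at every scale and at every location. The local bandwidth $\sqrt{2n^2-|x|^2}$ of $\Pi_n$ varies with $x$, and for $q\ge2$ density alone does not suffice. We use the universal sampling sets of Matei and Meyer \cite{MM}, with a varying window and a lattice taken from a number field.

Section~\ref{notationsect} fixes the notation, and Section~\ref{wtsect} recalls some inequalities. The localizing polynomials are constructed in Section~\ref{kernsect} and applied to summability operators in Section~\ref{summsect}. Section~\ref{interpsect} treats the nodes, with interpolation in the role that quadrature plays in \cite{M16}. The representation theorems are in Section~\ref{mainsect}.

\section{Basic notation and definitions}\label{notationsect}

Fix an integer $q\ge1$. We write $|x|$ for the Euclidean norm on $\RR^q$, $\BB(x,r)$ for the closed ball, and $|\kk|$ for the sum of the entries of a multi--index. The orthonormal Hermite functions $\psi_\kk$ satisfy
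\begin{equation}\label{eigen}
H\psi_\kk=(2|\kk|+q)\psi_\kk,\qquad H=-\Delta+|x|^2.
\end{equation}
Let $w(x)=\exp(-|x|^2/2)$, let $\PP_t$ be the space of polynomials of total degree $<t$, and put
$$
\Pi_n=\spn\{\psi_\kk:|\kk|<n^2\}=w\PP_{n^2}.
$$
Then $\dim\Pi_n=(1+o(1))n^{2q}/q!$. The (quasi--)norm of $L^p(B)$ is $\|\cdot\|_{p,B}$, and $B$ is omitted if $B=\RR^q$. We put $X^p=L^p(\RR^q)$ for $1\le p<\infty$, $X^\infty=C_0(\RR^q)$, and $E_{n,p}(f)=\inf_{P\in\Pi_n}\|f-P\|_p$. For $f\in X^p$, $E_{n,p}(f)\to0$.

\begin{definition}
Let $B_{p,\rho,\gamma}$ be the classical Besov space $B^\gamma_{p,\rho}(\RR^q)$. A function $f$ is in the \textbf{local Besov space} $B_{p,\rho,\gamma}(x_0)$ if there is $\delta>0$ such that $\phi f\in B_{p,\rho,\gamma}$ for all $\phi\in C^\infty$ supported on $\BB(x_0,\delta)$. For $s\ge1$, $f$ is in the \textbf{local Gevrey class} $G_s(x_0)$ if, on a neighborhood of $x_0$ and after a change on a null set, $|D^\kk f|\le A^{|\kk|+1}(|\kk|!)^s$ for some $A$ and all $\kk$. Thus, $G_1(x_0)$ means real analyticity at $x_0$.
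\end{definition}

For $q=1$ and $p\ge1$, these are the local Besov spaces of \cite{M16}. Indeed, on functions with a fixed compact support, the weighted modulus in \cite[Section~3]{M16} is equivalent to $\sum_{k=0}^rt^{r-k}\omega_k(p;f,t)$, where $\omega_k(p;f,t)=\sup_{|h|\le t}\|\Delta_h^kf\|_p$.

For $\kappa\ge0$, let $\B_\kappa$ be the space of bounded continuous functions whose Fourier transforms (with kernel $e^{-it\cdot\omega}$) are supported on $\BB(0,\kappa)$. For $\Lambda\subset\RR^q$, define
\begin{align*}
\kappa^-(\Lambda)&=\inf\{\kappa>0:\text{some nonzero $F\in\B_\kappa$ vanishes on $\Lambda$}\},\\
\kappa^+(\Lambda)&=\inf\{\kappa>0:\text{for each $z\in\Lambda$, some $F\in\B_\kappa$ is $1$ at $z$ and $0$ on $\Lambda\setminus\{z\}$}\}.
\end{align*}
Both numbers are translation invariant and increase with $\Lambda$. They do not change if $F$ is required to be a Schwartz function, because we may multiply $F$ by a Schwartz function with arbitrarily small spectrum. We also put
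$$
\kappa_a(\xi)=\sqrt{(2a^2-|\xi|^2)_+},\qquad a>0,\ \xi\in\RR^q.
$$

Throughout, $\{n_j\}$ is a sequence of numbers $\ge1$ that tends to $\infty$. A sequence $\{\C_j\}$ of finite subsets of $\RR^q$ is \textbf{separated} if, for some $h>0$, distinct points of $\C_j$ are at least $h/n_j$ apart. Suppose that this is so, and that $x_j/n_j\to\xi$ along a subsequence. Along a further subsequence, the sets $\Lambda_j=n_j(\C_j-x_j)$ converge to a possibly empty set $\Lambda$: each point of $\Lambda$ is a limit of points $t_j\in\Lambda_j$, and each subsequential limit of such points is in $\Lambda$. We call any such $\Lambda$ a \textbf{limit set at $\xi$}. Its points are at least $h$ apart. With the supremum over the empty set taken as $0$,
\begin{equation}\label{limitsup}
\limsup_j\,\sup_{\Lambda_j}|F_j|\le\sup_\Lambda|F|\qquad\text{if $F_j\to F\in X^\infty$ uniformly.}
\end{equation}

\begin{definition}\label{typedef}
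Let $0<a\le b<\infty$. The sequence $\{\C_j\}$ has \textbf{type $(a,b)$} if it is separated,
\begin{equation}\label{range}
\limsup_{j\to\infty}\,\max_{y\in\C_j}|y|/n_j\le\sqrt2\,b,
\end{equation}
and every limit set $\Lambda$ at every $\xi$ satisfies $\kappa^-(\Lambda)\ge\kappa_a(\xi)$ and $\kappa^+(\Lambda)\le\kappa_b(\xi)$.
\end{definition}

\paragraph{Constant convention.}
The letters $c,c_0,c_1,\dots$ stand for positive constants that may change from one occurrence to the next. They may depend on the fixed parameters and, in Section~\ref{mainsect}, on the target function, but not on $n$ or $j$. We write $A\sim B$ if $A/B$ lies between two such constants.

\section{Weighted approximation}\label{wtsect}

We need the following inequalities for weighted polynomials.

\begin{prop}\label{ineqprop}
Let $n\ge1$, $P\in\Pi_n$, $\epsilon>0$, and $0<p\le\infty$. Then $|P|$ attains its maximum on $\BB(0,\sqrt2n)$, and
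\begin{align}
|P(x)|&\le e^{-c|x|^2}\|P\|_\infty,\qquad |x|\ge(1+\epsilon)\sqrt2n,\label{decay}\\
\|D^\kk P\|_\infty&\le cn^{|\kk|}\|P\|_\infty,\label{bern}\\
\|P\|_\infty&\le cn^{q/p}\|P\|_{p,\BB(0,2n)}.\label{nik}
\end{align}
\end{prop}

\begin{proof}
For $q=1$, the Mhaskar--Saff inequality \cite[Sections III.2 and IV.5]{ST} reads
$$
|P(x)|\le\|P\|_{\infty,\BB(0,\sqrt2n)}\exp\Big(-\int_{\sqrt2n}^{|x|}\sqrt{t^2-2n^2}\,dt\Big),\qquad|x|\ge\sqrt2n.
$$
This gives the first two assertions. The Markov--Bernstein inequality $\|P'\|_\infty\le cn\|P\|_\infty$ \cite[Section~5]{M16} gives \eqref{bern}, since $P'\in\Pi_{\sqrt{n^2+1}}$. In $\RR^q$, the restriction of $P$ to a line, parametrized by arc length from its point nearest to $0$, is a univariate element of $\Pi_n$. So these three assertions hold for all $q$. They imply that $|P|\ge\|P\|_\infty/2$ on a ball of radius $c/n$ inside $\BB(0,2n)$, which proves \eqref{nik}.
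\end{proof}

We also use two descriptions of Besov spaces \cite[Sections 2.6.1 and 3.5.1]{Tri}.

\begin{prop}\label{besovprop}
Let $0<p,\rho\le\infty$, $v\in\{1,\infty\}$, and $q(1/p-1/v)_+<\gamma<r$, where $r$ is an integer. For a compactly supported $u\in L^p\cap L^v$, put
$$
\operatorname{osc}(x,t)=\min_{R\in\PP_r}t^{-q/v}\|u-R\|_{v,\BB(x,t)}.
$$
Then each of the conditions $\{2^{k\gamma}\omega_r(p;u,2^{-k})\}_{k\ge0}\in\ell^\rho$ and $\{2^{k\gamma}\|\operatorname{osc}(\cdot,2^{-k})\|_p\}_{k\ge0}\in\ell^\rho$ is equivalent to $u\in B_{p,\rho,\gamma}$.
\end{prop}

\section{Localized kernels}\label{kernsect}

Localization will be measured by
$$
\Omega_n(x)=\exp\big(-c_0\sqrt{n|x|}-c_0n\varpi(|x|)\big),\qquad\varpi(t)=\min(t^2,\sqrt t).
$$
The first term in the exponent acts at distances of order $1/n$. The second gives a bound $e^{-cn}$ at fixed distances.

\begin{theorem}\label{loctheo}
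Let $\beta,\eta>0$. There are $c_0>0$ and, for $n\ge\max(1,1/\beta)$, even polynomials $m_n$ of degree $\le\eta n^2$ with $m_n(0)=1$ and the following properties.\\
{\rm(a)} We have $|m_n|\le\min(1,e\,\Omega_n)$ on $\BB(0,4\beta n)$. On $\BB(0,2\beta n)$, we have $|D^\kk m_n|\le c(\eta n/\beta)^{|\kk|}$, where $c$ depends only on $\kk$.\\
{\rm(b)} If $|y|\le2\beta n$, $P$ is bounded, and $Q=Pm_n(\cdot-y)\in\Pi_{\beta n}$, then
$$
|Q(x)|\le\|P\|_\infty\min\big(1,c\,\Omega_n(x-y)\big),\qquad x\in\RR^q.
$$
\end{theorem}

\begin{proof}
For odd $N$, $g_N(t)=\sin(N\arcsin t)/(Nt)$ is an even polynomial of degree $N-1$. It satisfies $g_N(0)=1$ and $|g_N(t)|\le\min(1,1/(N|t|))$ on $[-1,1]$. For $k\ge1$, let
$$
a_k=n^2k^{-2}+n\varpi(n/k),\qquad M_k=2\lfloor\eta a_k/10\rfloor+1,
$$
and define
$$
m_n(x)=\prod_{k\ge1}g_{M_k}\Big(\frac{|x|}{4\beta n}\Big).
$$
All but finitely many factors equal $1$. Since $\int_0^\infty\varpi(n/u)\,du=3n$, we have $\sum a_k\le5n^2$. Hence $m_n$ is a polynomial of degree $\sum(M_k-1)\le\eta n^2$.

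Let $0<|x|\le4\beta n$ and $\theta=\eta/(40e\beta)$. Every factor has modulus $\le1$. Since $M_k\ge\eta a_k/10$, the $k$-th factor has modulus $\le1/e$ when $\theta a_k|x|\ge n$. This happens if $k\le\sqrt{\theta n|x|}$, and also if $k\le n\varpi(\theta|x|)$. Since $\varpi(\theta t)\ge\varpi(\theta)\varpi(t)$, we obtain $|m_n(x)|\le e\,\Omega_n(x)$ with $c_0=\varpi(\theta)/2$. The bound on the derivatives is Bernstein's interior inequality for algebraic polynomials, applied on chords of concentric balls.

For $|x|\le2\beta n$, (b) follows from (a). By Proposition~\ref{ineqprop}, it follows that $\|Q\|_\infty\le\|P\|_\infty$, and that $|Q(x)|\le e^{-c|x|^2}\|P\|_\infty$ for $|x|\ge2\beta n$. Finally,
\begin{equation}\label{tail}
e^{-c|x|^2}\le c_1\Omega_n(x-y)\qquad\text{if }|x|\ge\max(|y|,2\beta n),
\end{equation}
because $-\log\Omega_n(x-y)\le c_2|x|^{3/2}$ in this range.
\end{proof}

\section{Summability operators}\label{summsect}

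We consider operators, defined for all large $j$, of the form
$$
\sigma_j(f,x)=\int K_j(x,y)f(y)\,d\nu_j(y).
$$
In the \textbf{continuous case}, $\nu_j$ is the Lebesgue measure, $f\in X^{p_0}$ for some $1\le p_0\le\infty$, and we put $v=1$. In the \textbf{discrete case}, $\{\C_j\}$ is separated, $\nu_j$ has mass $n_j^{-q}$ at each point of $\C_j$, $f\in X^\infty$, and we put $p_0=v=\infty$.

\begin{definition}
The sequence $\{\sigma_j\}$ is \textbf{admissible of order $(\alpha,\beta)$}, where $0<\alpha<\beta$, if $\sigma_j(P)=P$ for $P\in\Pi_{\alpha n_j}$, $K_j(\cdot,y)\in\Pi_{\beta n_j}$, and $|K_j(x,y)|\le cn_j^q\Omega_{n_j}(x-y)$ for some $c,c_0>0$.
\end{definition}

In both cases, for each $c_1>0$,
\begin{equation}\label{schur}
n_j^q\int\exp\Big(-c_1\sqrt{n_j|x-y|}\Big)d\nu_j(y)\le c,\qquad x\in\RR^q.
\end{equation}
For admissible operators and fixed $\delta>0$, H\"older's inequality therefore gives
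\begin{equation}\label{far}
\|\sigma_j(f)\|_\infty\le cn_j^q\|f\|_{p_0},\qquad
\int_{|x-y|\ge\delta}|K_j(x,y)f(y)|\,d\nu_j(y)\le ce^{-c_1n_j}\|f\|_{p_0}.
\end{equation}

\begin{theorem}\label{summtheo}
{\rm(a)} Admissible operators satisfy $\|f-\sigma_j(f)\|_{p_0}\le cE_{\alpha n_j,p_0}(f)$.\\
{\rm(b)} If $0<\alpha<1<\beta$, there are admissible operators of order $(\alpha,\beta)$, in the continuous case, that depend only on the coefficients $\int f\psi_\kk$ with $|\kk|<\beta^2n_j^2$.
\end{theorem}

\begin{proof}
By \eqref{schur}, and Young's inequality in the continuous case, $\|\sigma_j(f)\|_{p_0}\le c\|f\|_{p_0}$. Applying this to $f-P$ with $P\in\Pi_{\alpha n_j}$ proves (a).

For (b), take $n=n_j$, $\eta=\min(1-\alpha^2,\beta^2-1)$, and
$$
K_j(x,y)=m_n(x-y)\Phi_n(x,y),\qquad\Phi_n(x,y)=\sum_{|\kk|<n^2}\psi_\kk(x)\psi_\kk(y).
$$
The kernel $K_j$ is symmetric and belongs to $\Pi_{\beta n}$ in each variable. If $P\in\Pi_{\alpha n}$, then $Pm_n(x-\cdot)\in\Pi_n$, so $\sigma_j(P,x)=P(x)m_n(0)=P(x)$. By \eqref{nik} with $p=2$, $|\Phi_n|\le cn^q$. Theorem~\ref{loctheo}(b) gives the required bound on $K_j$ if $\min(|x|,|y|)\le2\beta n$. By Proposition~\ref{ineqprop}, $\|K_j(\cdot,y)\|_\infty\le cn^q$ then holds for every $y$. The remaining case, which by symmetry is $|x|\ge|y|>2\beta n$, follows from \eqref{decay} and \eqref{tail}.
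\end{proof}

\section{Interpolation formula}\label{interpsect}

The first theorem of this section identifies the nodes that can be used. The second provides nested nodes at the critical density.

\begin{theorem}\label{interptheo}
Let $0<a\le b<\infty$, and let $\C_j\subset\RR^q$ be finite sets. The following are equivalent.\\
{\rm(a)} $\{\C_j\}$ has type $(a,b)$.\\
{\rm(b)} Whenever $0<\alpha<a$ and $\beta>b$, there are, for all large $j$, uniformly bounded linear maps $I_j:\ell^\infty(\C_j)\to(\Pi_{\beta n_j},\|\cdot\|_\infty)$ such that $I_jg=g$ on $\C_j$ for all $g$, and $I_j(P|_{\C_j})=P$ for $P\in\Pi_{\alpha n_j}$.\\
{\rm(c)} Statement {\rm(b)} holds with $I_jg=\sum_{y\in\C_j}g(y)\ell_{j,y}$, where for some $c,c_0>0$,
\begin{equation}\label{fundloc}
|\ell_{j,y}(x)|\le c\,\Omega_{n_j}(x-y),\qquad x\in\RR^q,\ y\in\C_j.
\end{equation}
\end{theorem}

In the situation of (c), the operators $\sigma_j(f)=I_j(f|_{\C_j})$ are admissible of order $(\alpha,\beta)$. We call them \textbf{interpolatory}.

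\begin{theorem}\label{nodetheo}
There is a sequence $y_1,y_2,\dots$ of distinct points of $\RR^q$, with initial segments $\C(n)$ increasing with $n\ge1$, such that $\#\C(n)=(1+o(1))n^{2q}/q!$, and $\{\C(n_j)\}$ has type $(1,1)$ whenever $n_j\to\infty$.
\end{theorem}

We begin by describing $\Pi_n$ at the scale $1/n$. Given points $x_j$, write $f^{[j]}(t)=f(x_j+t/n_j)$.

\begin{lemma}\label{scalelemma}
Let $\alpha>0$ and $x_j/n_j\to\xi$.\\
{\rm(a)} If $P_j\in\Pi_{\alpha n_j}$ and $\|P_j\|_\infty\le1$, then a subsequence of $P_j^{[j]}$ converges locally uniformly to an element of $\B_{\kappa_\alpha(\xi)}$.\\
{\rm(b)} If $F\in\B_\kappa$ is a Schwartz function and $\kappa<\kappa_\alpha(\xi)$, then there are $P_j\in\Pi_{\alpha n_j}$ such that $P_j^{[j]}\to F$ uniformly on $\RR^q$.
\end{lemma}

\begin{proof}
Put $H_j=-\Delta+|x_j/n_j+t/n_j^2|^2$ and $H_\infty=-\Delta+|\xi|^2$. Then $(n_j^{-2}Hf)^{[j]}=H_jf^{[j]}$.

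(a) By \eqref{bern}, we may assume that $P_j^{[j]}$ converges locally uniformly to some $F$. Fix $\eta\in(0,1]$, and use Theorem~\ref{loctheo} with $\beta=\alpha+1+|\xi|$. Then $Q_j=P_jm_{n_j}(\cdot-x_j)\in\Pi_{\alpha'n_j}$, where $\alpha'^2=\alpha^2+\eta$, and
$$
|Q_j^{[j]}(t)|\le\min\big(1,ce^{-c_0\sqrt{|t|}}\big).
$$
By \eqref{bern}, a subsequence of $Q_j^{[j]}$ converges locally uniformly, with all derivatives, to some $G_\eta$. By \eqref{eigen},
$$
\|H_j^kQ_j^{[j]}\|_2\le(2\alpha'^2+q/n_j^2)^k\|Q_j^{[j]}\|_2.
$$
Fatou's lemma gives $\|H_\infty^kG_\eta\|_2\le c(2\alpha'^2)^k$, with $c$ independent of $k$. By Plancherel's theorem, the Fourier transform of $G_\eta$ vanishes where $|\omega|^2+|\xi|^2>2\alpha'^2$. Also, $|G_\eta|\le1$, and Theorem~\ref{loctheo}(a) gives $|G_\eta(t)-F(t)|\le c\eta|t|$ with $c$ independent of $\eta$. So $G_\eta\to F$ as tempered distributions when $\eta\to0$, and $F\in\B_{\kappa_\alpha(\xi)}$.

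(b) Let $P_j$ be the orthogonal projection of $F(n_j(\cdot-x_j))$ onto $\Pi_{\alpha n_j}$. By \eqref{eigen}, $\|F-P_j^{[j]}\|_2\le(2\alpha^2)^{-k}\|H_j^kF\|_2$. Since $H_j^kF\to H_\infty^kF$ in $L^2$,
$$
\limsup_j\|F-P_j^{[j]}\|_2\le\Big(\frac{\kappa^2+|\xi|^2}{2\alpha^2}\Big)^k\|F\|_2.
$$
The right side tends to $0$ as $k\to\infty$. By \eqref{nik} and \eqref{bern}, the functions $P_j^{[j]}$ have a common Lipschitz constant. Their convergence in $L^2$ is therefore uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interptheo}]
By \eqref{schur} and the definitions, it is enough to construct the functions in (c) from (a), and to deduce (a) from (b).

Assume (a). Choose $\alpha_1\in(\alpha,a)$, $\beta_1\in(b,\beta)$, and $\eta>0$ with $\alpha^2+\eta\le\alpha_1^2$ and $\beta_1^2+2\eta\le\beta^2$. Let $m_n$ be given by Theorem~\ref{loctheo} for $\beta,\eta$. We write $n=n_j$ and take $j$ large, so that $\C_j\subset\BB(0,2\beta n)$.

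\emph{Step 1: reproduction.} We claim that
\begin{equation}\label{norming}
\|P\|_\infty\le c\max_{\C_j}|P|,\qquad P\in\Pi_{\alpha_1n}.
\end{equation}
Otherwise, along a subsequence, there are $P_j\in\Pi_{\alpha_1n_j}$ and $|x_j|\le\sqrt2\alpha_1n_j$ with $\|P_j\|_\infty=|P_j(x_j)|=1$ and $\max_{\C_j}|P_j|\to0$. Passing to subsequences, we obtain $\xi$ with $|\xi|\le\sqrt2\alpha_1$, a limit set $\Lambda$ at $\xi$, and, by Lemma~\ref{scalelemma}(a), a function $F\in\B_{\kappa_{\alpha_1}(\xi)}$ with $|F(0)|=1$ and $F=0$ on $\Lambda$. This contradicts $\kappa_{\alpha_1}(\xi)<\kappa_a(\xi)\le\kappa^-(\Lambda)$.

Let $\delta_y$ be the function on $\C_j$ that is $1$ at $y$ and $0$ elsewhere. Define $L_y\in\Pi_{\alpha_1n}$ by requiring $L_y|_{\C_j}$ to be the orthogonal projection of $\delta_y$, in $\ell^2(\C_j)$, onto the restrictions of elements of $\Pi_{\alpha_1n}$. Then $|L_y|\le1$ on $\C_j$, and \eqref{norming} gives
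\begin{equation}\label{lsq}
\|L_y\|_\infty\le c,\qquad\sum_{y\in\C_j}Q(y)L_y=Q\quad\text{for }Q\in\Pi_{\alpha_1n}.
\end{equation}

\emph{Step 2: interpolation.} Let $\epsilon>0$. We claim that there is $A$ such that, for all large $j$ and all $y\in\C_j$, some $P_y\in\Pi_{\beta_1n}$ satisfies
$$
\|P_y\|_\infty\le A,\qquad P_y(y)=1,\qquad|P_y|\le\epsilon\ \text{ on }\C_j\setminus\{y\}.
$$
Otherwise, along a subsequence, this fails at points $y=x_j\in\C_j$ with bounds $A=A_j\to\infty$. By \eqref{range}, we may assume that $x_j/n_j\to\xi$ with $|\xi|\le\sqrt2b$, and that $\Lambda_j\to\Lambda$. Then $0\in\Lambda$, and $\Lambda_j\setminus\{0\}\to\Lambda\setminus\{0\}$ by separation. Since $\kappa^+(\Lambda)\le\kappa_b(\xi)<\kappa_{\beta_1}(\xi)$, there are $\kappa<\kappa_{\beta_1}(\xi)$ and a Schwartz function $F\in\B_\kappa$ that is $1$ at $0$ and $0$ on $\Lambda\setminus\{0\}$. Take $P_j\in\Pi_{\beta_1n_j}$ from Lemma~\ref{scalelemma}(b). The functions $P_j/P_j(x_j)$ are uniformly bounded for large $j$, and by \eqref{limitsup} they have the other two properties. This is a contradiction.

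Put $Q_y=P_ym_n(\cdot-y)$. The matrix $V=(Q_y(z))_{z,y\in\C_j}$ has unit diagonal, and its other entries are at most $e\epsilon\,\Omega_n(z-y)$ in modulus. By \eqref{schur}, we can fix $\epsilon$, independently of $j$, so that $V$ is within $1/2$ of the identity as an operator on $\ell^\infty(\C_j)$. Define $Tg=\sum_y(V^{-1}g)(y)Q_y$. Then $Tg=g$ on $\C_j$. Theorem~\ref{loctheo}(b) and \eqref{schur} give $\|Tg\|_\infty\le c\max|g|$.

\emph{Step 3: localization.} Let
$$
U_y=L_y+T(\delta_y-L_y|_{\C_j}),\qquad\ell_{j,y}=U_y\,m_n(\cdot-y).
$$
Then $\|U_y\|_\infty\le c$, $\ell_{j,y}\in\Pi_{\beta n}$, and $\ell_{j,y}=\delta_y$ on $\C_j$. Theorem~\ref{loctheo}(b) gives \eqref{fundloc}. By \eqref{lsq} and the linearity of $T$, $\sum_yQ(y)U_y=Q$ for $Q\in\Pi_{\alpha_1n}$. Given $P\in\Pi_{\alpha n}$ and $x\in\RR^q$, we apply this to $Q=Pm_n(x-\cdot)$ and evaluate at $x$. The result is $\sum_yP(y)\ell_{j,y}(x)=P(x)$. This proves (c).

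Now assume (b). The functions $I_j\delta_y$ are uniformly bounded, equal $1$ at $y$, and vanish at the other nodes. So \eqref{bern} gives separation, and \eqref{decay} gives \eqref{range}, because $\beta>b$ and $\epsilon>0$ are arbitrary. Let $\Lambda$ be a limit set at $\xi$.

If $0<\kappa<\kappa_a(\xi)$, choose $\alpha<a$ and $\kappa'$ with $\kappa<\kappa'<\kappa_\alpha(\xi)$. We have $\|P\|_\infty\le c\max_{\C_j}|P|$ on $\Pi_{\alpha n_j}$. Lemma~\ref{scalelemma}(b) and \eqref{limitsup} give
\begin{equation}\label{sampling}
\|F\|_\infty\le c\sup_\Lambda|F|
\end{equation}
for Schwartz functions $F\in\B_{\kappa'}$. Take a Schwartz function $\chi\in\B_{\kappa'-\kappa}$ with $|\chi|\le1=\chi(0)$. Applying \eqref{sampling} to $F\chi(\cdot-t)$ for each $t$ extends it to all $F\in\B_\kappa$. Hence $\kappa^-(\Lambda)\ge\kappa_a(\xi)$.

If $\kappa>\kappa_b(\xi)$, choose $\beta>b$ with $\kappa_\beta(\xi)\le\kappa$. Extend a given bounded function on $\Lambda$ to a bounded continuous function $g$ on $\RR^q$, and apply $I_j$ to $y\mapsto g(n_j(y-x_j))$. Lemma~\ref{scalelemma}(a) yields $F\in\B_\kappa$ with $F=g$ on $\Lambda$. In particular, $\kappa^+(\Lambda)\le\kappa_b(\xi)$.
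\end{proof}

To make the condition on the nodes explicit, we recall three theorems of Beurling \cite{Beur}. If the zeros of $F\in\B_\kappa$ meet every closed ball of radius $h$ in $\RR^q$, and $\kappa h<\pi/2$, then $F=0$. Next, let $\kappa>0$, and let $\Lambda\subset\RR$ be uniformly discrete, with lower and upper uniform densities $D^\pm(\Lambda)$. Then \eqref{sampling} holds on $\B_\kappa$ if and only if $D^-(\Lambda)>\kappa/\pi$. Every bounded function on $\Lambda$ extends to an element of $\B_\kappa$ if and only if $D^+(\Lambda)<\kappa/\pi$.

\begin{cor}\label{nodecor}
{\rm(a)} Let $\E_j\subset\RR^q$ be any sets such that $\|P\|_\infty\le c\sup_{\E_j}|P|$ for $P\in\Pi_{an_j}$ and all large $j$. Then there are $b$ and finite sets $\C_j\subset\E_j$ such that $\{\C_j\}$ has type $(a,b)$.\\
{\rm(b)} The hypothesis of {\rm(a)} holds for every $a<1$ if
$$
\operatorname{dist}(x,\E_j)\le\frac{\pi}{2\sqrt{2n_j^2-|x|^2}},\qquad|x|<\sqrt2n_j.
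$$
{\rm(c)} Let $q=1$. A separated sequence satisfying \eqref{range} has type $(a,b)$ if and only if, for each $\epsilon>0$, there is an integer $R\ge1$ such that for all large $j$ and all $x\in\RR$,
\begin{equation}\label{semicircle}
\frac{\kappa_a(x/n_j)}{\pi}-\epsilon\le\frac{\#(\C_j\cap[x,x+R/n_j))}{R}\le\frac{\kappa_b(x/n_j)}{\pi}+\epsilon.
\end{equation}
\end{cor}

The supports of the uniformly regular quadrature measures of order $n_j$ used in \cite{M16} satisfy the hypothesis of (a) with $a=1/2$, by \cite[Section~5]{M16}. Part (c) shows that the constant $\pi/2$ in (b) cannot be increased when $q=1$.

\begin{proof}
(a) Let $\C_j$ be a maximal subset of $\E_j\cap\BB(0,2an_j)$ whose points are at least $h/n_j$ apart. By \eqref{decay} and \eqref{bern},
$$
\sup_{\E_j}|P|\le\max_{\C_j}|P|+(ch+o(1))\|P\|_\infty,\qquad P\in\Pi_{an_j}.
$$
For small $h$, the hypothesis therefore holds for $\C_j$. The proof of \eqref{sampling} then gives $\kappa^-(\Lambda)\ge\kappa_a(\xi)$ for limit sets. Let $\chi\in\B_1$ be a Schwartz function with $\chi(0)=1$. For some $\kappa$ depending only on $h$ and $\chi$, the matrix $(\chi(\kappa(z-z')))_{z,z'\in\Lambda}$ is within $1/2$ of the identity on $\ell^\infty(\Lambda)$. Hence $\kappa^+(\Lambda)\le\kappa$. Since $\Lambda$ is empty for $|\xi|>2a$, any large $b$ will do.

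(b) If the hypothesis fails, the argument for \eqref{norming} gives $|\xi|\le\sqrt2a$ and a nonzero $F\in\B_{\kappa_a(\xi)}$ with a zero in every closed ball of radius $\pi/(2\kappa_1(\xi))$. This contradicts Beurling's first theorem.

(c) If \eqref{semicircle} holds, we sum it over consecutive intervals and pass to the limit. Every limit set at $\xi$ then satisfies
\begin{equation}\label{densities}
\kappa_a(\xi)\le\pi D^-(\Lambda),\qquad\pi D^+(\Lambda)\le\kappa_b(\xi),
\end{equation}
so the type is $(a,b)$ by Beurling's theorems. Conversely, type $(a,b)$ implies \eqref{densities}, by the same theorems and the last two paragraphs of the proof of Theorem~\ref{interptheo}.

Suppose that \eqref{densities} always holds, but that the condition in (c) fails for some $\epsilon$. For each $R$, choose $j=j_R$, increasing with $R$ and with $n_j\ge R$, and a point $x$ violating \eqref{semicircle}. By \eqref{range}, $x/n_j$ stays bounded. Along a subsequence, $x/n_j\to\xi$ and the same inequality fails, say the left one. Put $\theta=\kappa_a(\xi)/\pi-\epsilon/2$ and
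$$
G(k)=\#(\C_j\cap[x,x+k/n_j))-\theta k,\qquad k=0,\dots,R.
$$
Then $G(0)=0$, $G(R)\le-\epsilon R/4$ for large $R$, and the increments of $G$ are bounded. If $k_R$ maximizes $G$, it follows that $R-k_R\to\infty$. With $x_j=x+k_R/n_j$, the set $\Lambda_j$ has at most $\theta k$ points in $[0,k)$ for $k\le R-k_R$. A resulting limit set at $\xi$ has $D^-(\Lambda)\le\theta$, contrary to \eqref{densities}. For the right inequality, take $\theta=\kappa_b(\xi)/\pi+\epsilon/2$ and minimize $G$.
\end{proof}

The proof of Theorem~\ref{nodetheo} uses the following result of Matei and Meyer \cite{MM}; see also \cite[Theorem~M]{GL}. Let $\Gamma'\subset\RR^q\times\RR$ be a lattice of covolume $1$ whose projections to the two factors are injective and have dense range. For a bounded half--open interval $J$, put
$$
\Lambda(\Gamma',J)=\{t:(t,u)\in\Gamma',\ u\in J\}.
$$
Then the exponentials $e^{it\cdot\omega}$, $t\in\Lambda(\Gamma',J)$, form a frame in $L^2(S)$ for every ball $S$ of volume $<(2\pi)^q|J|$, and a Riesz sequence for every ball of volume $>(2\pi)^q|J|$. With $\theta_q=(2\pi)^{-q}\operatorname{vol}\BB(0,1)$, this implies
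\begin{equation}\label{mm}
\kappa^+(\Lambda(\Gamma',J))\le(|J|/\theta_q)^{1/q}\le\kappa^-(\Lambda(\Gamma',J)).
\end{equation}
The same holds for a translate of $\Gamma'$, since this only translates $J$ and the resulting set.

\begin{proof}[Proof of Theorem~\ref{nodetheo}]
Take a totally real number field of degree $q+1$. Let $\Gamma\subset\RR^q\times\RR$ be the image of its ring of integers under the real embeddings, dilated to have covolume $1$. We use three standard facts.

First, the norm of a nonzero algebraic integer is a nonzero integer, so
\begin{equation}\label{normform}
|x|^q|u|\ge c,\qquad(x,u)\in\Gamma\setminus\{0\}.
\end{equation}
Second, the dual lattice is a dilated image of a fractional ideal. So no nonzero point of $\Gamma$ or of its dual has a zero coordinate. It follows that, for every positive diagonal matrix $D$, both projections of $D\Gamma$ are injective with dense range. Third, by Dirichlet's unit theorem, applied to squares of units, every such $D$ with $\det D=1$ satisfies $D\Gamma=D'\Gamma$ for some $D'$ in a fixed compact set of matrices of the same kind.

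List the points $(x,u)\in\Gamma$ with $u>0$ in nondecreasing order of $|x|^2+(u/\theta_q)^{2/q}$, and let $y_k$ be the component $x$ of the $k$-th point. With $W=\theta_q\kappa_1^q$, the points for which this quantity is $<2n^2$ give the initial segment
$$
\C(n)=\{x:(x,u)\in\Gamma,\ 0<u<n^qW(x/n)\}.
$$
The region here is the image of a fixed Jordan measurable set under $\operatorname{diag}(n,\dots,n,n^q)$. So $\#\C(n)$ is asymptotic to its volume. This is $(2\pi)^{-q}$ times the volume of a ball of radius $\sqrt2n$ in $\RR^{2q}$, namely $n^{2q}/q!$. The last coordinates of two points in the region differ by at most $cn^q$. By \eqref{normform}, distinct points of $\C(n)$ are at least $c/n$ apart. Also, \eqref{range} holds with $b=1$.

Let $\Lambda=\lim\Lambda_j$ be a limit set at $\xi$. With $\Gamma_j=\operatorname{diag}(n_j,\dots,n_j,n_j^{-q})\Gamma-(n_jx_j,0)$, we have
$$
\Lambda_j=\{t:(t,u)\in\Gamma_j,\ 0<u<W(x_j/n_j+t/n_j^2)\}.
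$$
By the third fact, $\Gamma_j=D_j\Gamma+z_j$, where $D_j\to D$ and $z_j\to z$ along a subsequence. Put $\Gamma'=D\Gamma+z$. Since $W$ is continuous,
$$
\Lambda\big(\Gamma',(0,W(\xi))\big)\subset\Lambda\subset\Lambda\big(\Gamma',[0,W(\xi)]\big).
$$
Apply \eqref{mm} to half--open intervals slightly smaller than the first interval, if it is nonempty, and slightly larger than the second. By monotonicity, $\kappa^+(\Lambda)\le\kappa_1(\xi)\le\kappa^-(\Lambda)$.
\end{proof}

\section{Wavelet representation}\label{mainsect}

Let $\lambda>1$ and $n_j=\lambda^j$, and let $\{\sigma_j\}_{j\ge j_0}$ be admissible of order $(\alpha,\beta)$. Put $\sigma_{j_0-1}=0$ and $\tau_j=\sigma_j-\sigma_{j-1}$. By Theorem~\ref{summtheo}(a),
\begin{equation}\label{series}
f=\sum_{j\ge j_0}\tau_j(f)\qquad\text{in }X^{p_0}.
\end{equation}
If the operators are interpolatory and $\beta\le\lambda\alpha$, then $\sigma_j\sigma_{j-1}=\sigma_{j-1}$. In that case,
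\begin{equation}\label{details}
\tau_j(f)=\sum_{y\in\C_j}d_{j,y}\ell_{j,y},\qquad d_{j,y}=f(y)-\sigma_{j-1}(f,y)=\tau_j(f,y).
\end{equation}
Let $\seqb_{\rho,\gamma}$ consist of the sequences $\{a_j\}$ with $\{n_j^\gamma a_j\}\in\ell^\rho$. Let $\mathsf g_s$ consist of those with $|a_j|\le c\exp(-c_1n_j^{1/s})$ for some $c,c_1>0$. Recall that $v=1$ in the continuous case and $v=\infty$ in the discrete case.

\begin{theorem}\label{localtheo}
Let $f\in X^{p_0}$, $x_0\in\RR^q$, $0<p,\rho\le\infty$, and $\gamma>q(1/p-1/v)_+$. The following are equivalent.\\
{\rm(a)} $f\in B_{p,\rho,\gamma}(x_0)$.\\
{\rm(b)} $\{\|f-\sigma_j(f)\|_{p,\BB(x_0,\delta)}\}\in\seqb_{\rho,\gamma}$ for some $\delta>0$.\\
{\rm(c)} $\{\|\tau_j(f)\|_{p,\BB(x_0,\delta)}\}\in\seqb_{\rho,\gamma}$ for some $\delta>0$.\\
For interpolatory operators with $\beta\le\lambda\alpha$, they are also equivalent to\\
{\rm(d)} $\{n_j^{-q/p}\|\{d_{j,y}\}_{y\in\C_j\cap\BB(x_0,\delta)}\|_{\ell^p}\}\in\seqb_{\rho,\gamma}$ for some $\delta>0$.\\
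For every $s\ge1$, the same equivalences hold with $p=\infty$ and with $G_s(x_0)$, $\mathsf g_s$ in place of $B_{p,\rho,\gamma}(x_0)$, $\seqb_{\rho,\gamma}$.
\end{theorem}

For our main theorem, put $N_k=(q!\,k)^{1/(2q)}$, so that $\dim\Pi_{N_k}=(1+o(1))k$.

\begin{theorem}\label{basistheo}
Let $\{y_k\}$ be the sequence of Theorem~\ref{nodetheo}, and $\epsilon>0$. There is a Schauder basis $\{\varphi_k\}$ of $C_0(\RR^q)$ with the following properties, where $f=\sum_kd_k(f)\varphi_k$ and $S_k(f)$ is the $k$-th partial sum.\\
{\rm(a)} $S_k(f)$ is determined by $f(y_1),\dots,f(y_k)$ and interpolates these values. Also, $|\varphi_k(x)|\le c\,\Omega_{N_k}(x-y_k)$ for all $x$.\\
{\rm(b)} For all large $k$,
\begin{equation}\label{sandwich}
\Pi_{N_k/(1+\epsilon)}\subset\spn\{\varphi_1,\dots,\varphi_k\}\subset\Pi_{(1+\epsilon)N_k},
\end{equation}
and $\|f-S_k(f)\|_\infty\le cE_{N_k/(1+\epsilon),\infty}(f)$ with $c$ independent of $f$.\\
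{\rm(c)} Let $0<p,\rho\le\infty$ and $\gamma>q/p$. Then $f\in B_{p,\rho,\gamma}(x_0)$ if and only if, for some $\delta>0$,
$$
\Big\{2^{i(\gamma-q/p)}\big\|\{d_k(f):2^i\le N_k<2^{i+1},\ |y_k-x_0|\le\delta\}\big\|_{\ell^p}\Big\}_{i\ge0}\in\ell^\rho.
$$
{\rm(d)} Let $s\ge1$. Then $f\in G_s(x_0)$ if and only if there are $\delta,c,c_1>0$ such that $|d_k(f)|\le c\exp(-c_1N_k^{1/s})$ whenever $|y_k-x_0|\le\delta$.

On the other hand, no Schauder basis of $C_0(\RR^q)$ satisfies \eqref{sandwich} for all large $k$ with $\epsilon$ replaced by numbers $\epsilon_k\to0$.
\end{theorem}

The proof of Theorem~\ref{localtheo} needs a local form of the Markov--Bernstein inequality that is valid for all $p>0$.

\begin{lemma}\label{locbernlemma}
Let $0<p\le\infty$, $B=\BB(x_0,\delta)$, and let $r\ge1$ be an integer. For $P\in\Pi_{\beta n}$, put
$$
P^\sharp(x)=\max_{|\kk|\le r}\ \max_{|z-x|\le r/n}n^{-|\kk|}|D^\kk P(z)|.
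$$
Then, for large $n$, $\|P^\sharp\|_{p,\BB(x_0,\delta/2)}\le c\|P\|_{p,B}+ce^{-c_1n}\|P\|_\infty$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{loctheo} with $\beta+1$ in place of $\beta$, and $\eta=1$. For $z\in B$, let $Q=Pm_n(\cdot-z)\in\Pi_{(\beta+1)n}$. We have $m_n(0)=1$ and $|D^\kk m_n(0)|\le cn^{|\kk|}$. Leibniz' formula, induction on $|\kk|$, \eqref{bern}, and \eqref{nik} give
$$
n^{-|\kk|}|D^\kk P(z)|\le c\|Q\|_\infty\le cn^{q/p}\|P\,\Omega_n(\cdot-z)\|_p.
$$
Split the last norm over $B$ and its complement. For $x\in\BB(x_0,\delta/2)$ and $r/n\le\delta/4$, we obtain
$$
P^\sharp(x)\le cn^{q/p}\big\|Pe^{-c_0\sqrt{n|\cdot-x|}}\big\|_{p,B}+ce^{-c_1n}\|P\|_\infty.
$$
Now take the $L^p$ (quasi--)norm in $x$, using Tonelli's theorem if $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localtheo}]
Write $B=\BB(x_0,\delta)$ and $\tau_j=\tau_j(f)$. Each $\tau_j$ is entire, so finitely many terms can be ignored. Sequences that are $O(e^{-cn_j})$ belong to all the sequence spaces considered. By \eqref{far}, $\|\tau_j\|_\infty\le cn_j^q$.

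\emph{Equivalence of {\rm(b)}, {\rm(c)}, and {\rm(d)}.} Clearly, (b) implies (c). With $\mu=\min(1,p)$, \eqref{series} gives $\|f-\sigma_j(f)\|_{p,B}^\mu\le\sum_{i>j}\|\tau_i\|_{p,B}^\mu$. So (c) implies (b), directly for $\mathsf g_s$, and by the discrete Hardy inequality \cite[p.~27]{DL} for $\seqb_{\rho,\gamma}$.

Suppose that \eqref{details} holds. We have $|d_{j,y}|\le\tau_j^\sharp$ on $\BB(y,1/n_j)$, and these balls have bounded overlap. By Lemma~\ref{locbernlemma}, (c) implies (d) with $\delta/4$. Conversely, \eqref{fundloc} gives
$$
\Big\|\sum_{y\in\C_j\cap B}d_{j,y}\ell_{j,y}\Big\|_p\le cn_j^{-q/p}\|\{d_{j,y}\}_{y\in\C_j\cap B}\|_{\ell^p}.
$$
Here we use the $p$--triangle inequality if $p\le1$, and H\"older's inequality with \eqref{schur} if $p>1$. Since $|d_{j,y}|\le c\|f\|_\infty$, the other terms of \eqref{details} contribute $O(e^{-cn_j})$ on $\BB(x_0,\delta/2)$. So (d) implies (c).

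\emph{Besov spaces, {\rm(a)}$\Rightarrow${\rm(c)}.} Let $\delta$ be as in the definition of $B_{p,\rho,\gamma}(x_0)$. Take $\phi\in C^\infty$ supported on $B$ and equal to $1$ on $\BB(x_0,\delta/2)$. By \eqref{far}, $\tau_j((1-\phi)f)=O(e^{-cn_j})$ on $\BB(x_0,\delta/4)$. Write $\phi f=wu$. Then $u=(\phi/w)f\in B_{p,\rho,\gamma}$. Fix an integer $r>\gamma$, and use the notation of Proposition~\ref{besovprop}.

Fix $x$ and a large $j$. Let $t_k=2^k/n_j$, and let $R_k\in\PP_r$ realize $\operatorname{osc}(x,t_k)$. For $0\le i<k$, the equivalence of norms on $\PP_r$ gives
$$
\|R_{i+1}-R_i\|_{\infty,\BB(x,t_k)}\le c2^{(k-i)r}\operatorname{osc}(x,t_{i+1})\le c2^{(k-i)(r+q)}\operatorname{osc}(x,t_k).
$$
In the discrete case, $u$ is continuous and $(\nu_j+\nu_{j-1})(\BB(x,t_k))\le ct_k^q$. So, in both cases,
$$
\int_{\BB(x,t_k)}|u-R_0|\,d(\nu_j+\nu_{j-1})\le ct_k^q2^{k(r+q)}\operatorname{osc}(x,t_k).
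$$
Now $\tau_j(wR_0)=0$ and $w\le1$. The kernels $K_j$ and $K_{j-1}$ are bounded by $cn_j^q$, and by $cn_j^q\exp(-c_12^{k/2})$ where $|x-y|\ge t_{k-1}$. Hence, for any fixed $S$,
\begin{equation}\label{oscbd}
|\tau_j(\phi f,x)|\le c\sum_{k\ge0}2^{-kS}\operatorname{osc}(x,2^k/n_j).
\end{equation}
For fixed $k$, consider the sequence $\{n_j^\gamma\|\operatorname{osc}(\cdot,2^k/n_j)\|_p\}_j$. By Proposition~\ref{besovprop}, its terms with $n_j\ge2^k$ have $\ell^\rho$ (quasi--)norm at most $c2^{k\gamma}$. For $t\ge1$, $\|\operatorname{osc}(\cdot,t)\|_p\le ct^{q/p}$, because $u\in L^v$ has compact support. So the other terms have (quasi--)norm at most $c2^{k(\gamma+q/p)}$. Take $S>\gamma+q/p$ in \eqref{oscbd}, and use the triangle inequality for the power $\min(1,p,\rho)$. This gives $\{\|\tau_j(\phi f)\|_p\}\in\seqb_{\rho,\gamma}$, and hence (c).

\emph{Besov spaces, {\rm(c)}$\Rightarrow${\rm(a)}.} Let $\phi\in C^\infty$ be supported on $\BB(x_0,\delta/4)$, and let $r>\gamma$. For large $j$ and $|h|\le1/n_j$, the function $\Delta_h^r(\phi\tau_j)$ vanishes outside $\BB(x_0,\delta/2)$ and is bounded by $c(n_j|h|)^r\tau_j^\sharp$. By Lemma~\ref{locbernlemma},
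$$
\omega_r(p;\phi\tau_j,t)\le c\min(1,(n_jt)^r)\,a_j,\qquad a_j=\|\tau_j\|_{p,B}+e^{-c_1n_j}.
$$
By \eqref{series}, $\phi f\in L^p\cap L^v$ and
$$
\omega_r(p;\phi f,1/n_i)^\mu\le c\sum_j\min(1,\lambda^{(j-i)r})^\mu a_j^\mu.
$$
Since $0<\gamma<r$ and $\{a_j\}\in\seqb_{\rho,\gamma}$, the discrete Hardy inequalities and Proposition~\ref{besovprop} give $\phi f\in B_{p,\rho,\gamma}$.

\emph{Gevrey classes, {\rm(a)}$\Rightarrow${\rm(b)}.} Let $f$ be of Gevrey order $s$ near the cube $J=x_0+[-\delta,\delta]^q$, and put $u=f/w$. Gevrey classes are preserved by multiplication and composition with analytic functions \cite[Chapter~1]{Rod}. So the periodic function $u(x_0+\delta(\cos\theta_1,\dots,\cos\theta_q))$ is of Gevrey order $s$, and its Fourier coefficients are $O(\exp(-c|\kk|^{1/s}))$. The part $R_N$ of total degree $\le N$ of the Chebyshev expansion of $u$ on $J$ therefore satisfies
$$
\|u-R_N\|_{\infty,J}\le ce^{-c_1N^{1/s}},\qquad|R_N(y)|\le c(2|y-x_0|/\delta)^N\quad\text{for }y\notin J.
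$$
Let $x\in\BB(x_0,\delta/2)$ and $y\notin J$. Then $|x-y|\ge\delta/2$ and $|y-x_0|\le2|x-y|$, so $|R_N(y)|\le c\exp(c_2N\varpi(|x-y|))$. With $c_0$ as in the bound on $K_j$, take $N=\lfloor c_0n_j/(2c_2)\rfloor$. Then \eqref{schur} and \eqref{far} give
$$
\int_{\RR^q\setminus J}|K_j(x,y)|\big(|f(y)|+|R_N(y)|\big)\,d\nu_j(y)\le ce^{-c_3n_j}.
$$
For large $j$, $wR_N\in\Pi_{\alpha n_j}$, so $f-\sigma_j(f)=(f-wR_N)-\sigma_j(f-wR_N)$. On $\BB(x_0,\delta/2)$, this is bounded by $c\|u-R_N\|_{\infty,J}+ce^{-c_3n_j}$. This proves (b).

\emph{Gevrey classes, {\rm(c)}$\Rightarrow${\rm(a)}.} We may assume $\delta\le1$. Let $x\in\BB(x_0,\delta/2)$, let $\omega$ be a unit vector, and put $n=n_j$ and $g(\zeta)=\tau_j(x+\zeta\omega)$. Then $g$ is a real translate of a univariate element of $\Pi_{\beta n}$. Each differentiation raises the degree by one, so the Markov--Bernstein inequality gives $|g^{(k)}|\le c^k(n^2+k)^{k/2}\|\tau_j\|_\infty$ on $\RR$. Here and below, the constants are independent of $k$. By Taylor's formula,
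$$
|g(\zeta)|\le cn^qe^{c_1n|\Im\zeta|},\qquad|\Im\zeta|\le1.
$$
On $[-\delta/2,\delta/2]$, $|g|\le\|\tau_j\|_{\infty,B}$. Apply the two--constants theorem to $g(\zeta)e^{\pm ic_1n\zeta}$ on the upper and lower halves of the disc $|\zeta|\le\delta/2$. This gives
$$
|g(\zeta)|\le c\exp(c_1n|\Im\zeta|-2c_2n^{1/s}),\qquad|\zeta|\le\delta/4.
$$
For $k\ge1$, Cauchy's estimate on the circle of radius $\min(\delta/4,k/n)$ now yields
$$
|g^{(k)}(0)|\le c^{k+1}(k^k+n^k)e^{-2c_2n^{1/s}}\le c_3^{k+1}k^{sk}e^{-c_2n^{1/s}}.
$$
By polarization, all partial derivatives of $\tau_j$ of order $k$ at $x$ satisfy this bound with an extra factor $k^k/k!\le e^k$. Summation over $j$ shows that $f\in G_s(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basistheo}]
Take $\lambda=(1+\epsilon)^{1/2}$, $\alpha=\lambda^{-1/2}$, $\beta=\lambda^{1/2}$, and $\C_j=\C(n_j)$. Theorems~\ref{interptheo} and \ref{nodetheo} provide interpolatory operators $\sigma_j$, $j\ge j_0$, and \eqref{details} holds. Let $j(k)$ be the least $j\ge j_0$ with $y_k\in\C_j$, and define
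$$
\varphi_k=\ell_{j(k),y_k},\qquad d_k(f)=d_{j(k),y_k}.
$$
For $j>j_0$, we have $d_{j,y}=0$ if $y\in\C_{j-1}$. So, with $j=j(k)$,
$$
S_k(f)=\sigma_{j-1}(f)+\sum_{i\le k,\ j(i)=j}d_i(f)\varphi_i.
$$
The coefficients in the last sum are bounded by $\|f-\sigma_{j-1}(f)\|_\infty$. By \eqref{fundloc}, \eqref{schur}, and Theorem~\ref{summtheo}(a), for $j>j_0$,
$$
\|f-S_k(f)\|_\infty\le c\|f-\sigma_{j-1}(f)\|_\infty\le cE_{\alpha n_{j-1},\infty}(f),
$$
which tends to $0$. Also, $\varphi_k(y_k)=1$ and $\varphi_k(y_i)=0$ for $i<k$. Evaluating any convergent expansion of $f$ at $y_1,y_2,\dots$ therefore determines its coefficients successively. So $\{\varphi_k\}$ is a Schauder basis with the stated interpolation property.

For $j=j(k)>j_0$, we have $\#\C_{j-1}<k\le\#\C_j$, and hence
$$
(1-o(1))n_{j-1}\le N_k\le(1+o(1))n_j.
$$
In particular, $N_k\sim n_{j(k)}$, which completes (a) after a change of $c_0$. The span in \eqref{sandwich} contains the range of $\sigma_{j-1}$, and hence $\Pi_{\alpha n_{j-1}}$. It is contained in $\Pi_{\beta n_j}$. For large $k$,
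$$
\alpha n_{j-1}=\lambda^{-3/2}n_j\ge\lambda^{-2}N_k,\qquad\beta n_j=\lambda^{3/2}n_{j-1}\le\lambda^2N_k.
$$
This proves (b). Each dyadic block in (c) meets a bounded number of the levels $\{k:j(k)=j\}$, and conversely. So (c) and (d) follow from Theorem~\ref{localtheo}.

For the last assertion we use the classical averaging argument for projections; compare \cite{Szab} for projections onto $\Pi_n$ when $q=1$. Suppose that such a basis exists. Its partial sum operators $S_k$ are uniformly bounded. For $F\in X^\infty$, put
$$
(U_kF)(t)=S_k\big(F(N_k\,\cdot)\big)(t/N_k).
$$
We use Lemma~\ref{scalelemma} with scales $N_k$ and centers $0$. By part (a) and the separability of $X^\infty$, there is a subsequence along which $U_kF\to UF$ locally uniformly for every $F$, where $U:X^\infty\to\B_{\sqrt2}$ is bounded and linear. By part (b), $UF=F$ for Schwartz functions $F\in\B_\kappa$ with $\kappa<\sqrt2$.

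Let $M_R$ denote the mean over $t\in\BB(0,R)$. The functionals $F\mapsto M_R[U(F(\cdot-t))(t)]$ are uniformly bounded on $X^\infty$. Along a sequence $R\to\infty$, they converge weak$^*$ to a finite measure $\nu$. A fixed shift of $t$ does not affect the limit, so
$$
\int F(x+z)\,d\nu(z)=\lim_RM_R\big[U(F(\cdot-t))(t+x)\big],\qquad x\in\RR^q.
$$
As a function of $x$, the right side is a bounded pointwise limit of elements of $\B_{\sqrt2}$, so its spectrum lies in $\BB(0,\sqrt2)$ for every $F$. It equals $F(x)$ for Schwartz functions $F\in\B_\kappa$ with $\kappa<\sqrt2$. Thus the Fourier transform of $\nu$ is $0$ for $|\omega|>\sqrt2$ and $1$ for $|\omega|<\sqrt2$. This is impossible, since it is continuous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} R.~J. Berman and J. Ortega-Cerd\`a. Sampling of real multivariate polynomials and pluripotential theory. \emph{Amer. J. Math.}, 140, 2018.
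\bibitem{Beur} A. Beurling. \emph{The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis}. Birkh\"auser, 1989.
\bibitem{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem{Don} D.~L. Donoho. Interpolating wavelet transforms. Technical report, Stanford University, 1992.
\bibitem{EKS} P. Erd\H{o}s, A. Kro\'o, and J. Szabados. On convergent interpolatory polynomials. \emph{J. Approx. Theory}, 58, 1989.
\bibitem{GL} S. Grepstad and N. Lev. Riesz bases, Meyer's quasicrystals, and bounded remainder sets. arXiv:1602.00495.
\bibitem{Huang} X. Huang. Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy. arXiv:2611.25844.
\bibitem{IPX} K. Ivanov, P. Petrushev, and Y. Xu. Sub-exponentially localized kernels and frames induced by orthogonal expansions. arXiv:0809.3421.
\bibitem{IT} K.~G. Ivanov and V. Totik. Fast decreasing polynomials. \emph{Constr. Approx.}, 6, 1990.
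\bibitem{KPS} T. Kilgore, J. Prestin, and K. Selig. Orthogonal algebraic polynomial Schauder bases of optimal degree. \emph{J. Fourier Anal. Appl.}, 2, 1996.
\bibitem{MM} B. Matei and Y. Meyer. Simple quasicrystals are sets of stable sampling. \emph{Complex Var. Elliptic Equ.}, 55:947--964, 2010.
\bibitem{mhasbk} H.~N. Mhaskar. \emph{Introduction to the Theory of Weighted Polynomial Approximation}. World Scientific, 1996.
\bibitem{M16} H.~N. Mhaskar. Local approximation using Hermite functions. arXiv:1608.01959.
\bibitem{M20} H.~N. Mhaskar. Kernel based analysis of massive data. arXiv:2003.13226.
\bibitem{MP} H.~N. Mhaskar and J. Prestin. Polynomial operators for spectral approximation of piecewise analytic functions. \emph{Appl. Comput. Harmon. Anal.}, 26, 2009.
\bibitem{PX} P. Petrushev and Y. Xu. Decomposition of spaces of distributions induced by Hermite expansions. arXiv:0705.0318.
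\bibitem{Priv} A.~A. Privalov. Growth of degrees of polynomial bases (Russian). \emph{Mat. Zametki}, 48, 1990.
\bibitem{Rod} L. Rodino. \emph{Linear Partial Differential Operators in Gevrey Spaces}. World Scientific, 1993.
\bibitem{ST} E.~B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem{Skop} M.~A. Skopina. Orthogonal polynomial Schauder bases in $C[-1,1]$ with optimal growth of degrees. \emph{Sb. Math.}, 192:433--454, 2001.
\bibitem{Szab} J. Szabados. Weighted Lagrange and Hermite--Fej\'er interpolation on the real line. \emph{J. Inequal. Appl.}, 1:99--123, 1997.
\bibitem{Tri} H. Triebel. \emph{Theory of Function Spaces II}. Birkh\"auser, 1992.
\bibitem{Ver} P. V\'ertesi. An Erd\H{o}s-type convergence process in weighted interpolation. I (Freud-type weights). \emph{Acta Math. Hungar.}, 91, 2001.
\end{thebibliography}
\end{document}
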